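# Instability and an order barrier for second-order splitting methods for incompressible flows

Claude

*Autonomous unpublished manuscript*

## Abstract

It has been an open question whether the second-order consistent splitting scheme of Guermond and Shen is unconditionally stable. We answer it in the negative, for this scheme and for a general class of multistep splitting schemes with pressure extrapolation of order at least two. The class includes the schemes of Johnston–Liu, Karniadakis–Israeli–Orszag and Huang–Shen. Three results are proved for the Stokes equations. First, each such scheme has exponentially growing solutions on some smooth bounded domain, in two and in three dimensions. Second, on some three-dimensional Lipschitz domain, smooth except at one point, the growth factor per step stays above a fixed number larger than one along a sequence of steps tending to zero. Third, on that domain the scheme diverges for an infinitely differentiable exact solution. First-order extrapolation can be stable on every Lipschitz domain, so the barrier is sharp. The proofs rest on an exact reformulation of the splitting as an implicit scheme with an operator weight.

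## 1. Introduction

In a viscous incompressible flow, the velocity and the pressure are coupled through the divergence constraint. Splitting methods, which go back to Chorin and Temam [3, 22], replace the coupled problem by scalar Helmholtz and Poisson problems; see the survey [5]. The difficulty in their stability analysis is already present for the Stokes equations
$$
u_t-\Delta u+\nabla p=f,\qquad \operatorname{div}u=0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega. \tag{1.1}
$$
Here $\Omega\subset\mathbb R^d$, $d=2,3$, is a bounded Lipschitz domain, and the viscosity has been scaled to one.

The second-order consistent splitting scheme of Guermond and Shen [6] reads
$$
\begin{aligned}
&\partial_\tau u^n-\Delta u^n+\nabla(2p^{n-1}-p^{n-2})=f^n,\qquad u^n|_{\partial\Omega}=0,\\
&(\nabla\phi^n,\nabla w)=(\partial_\tau u^n,\nabla w)\quad\forall w\in H^1(\Omega),\\
&p^n=2p^{n-1}-p^{n-2}+\phi^n-\operatorname{div}u^n,
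\end{aligned}\tag{1.2}
$$
where $\partial_\tau u^n=(3u^n-4u^{n-1}+u^{n-2})/(2\tau)$. The pressure Poisson scheme of Johnston and Liu [13] and the velocity-correction scheme of Karniadakis, Israeli and Orszag [14] are closely related. For a fluid initially at rest, unconditional stability has two usual meanings.

- **(S1)** For every $\tau>0$, a force acting for a finite time produces a numerical solution that stays bounded as $n\to\infty$.
- **(S2)** On a fixed interval $[0,T]$, the numerical solution is bounded in terms of the force, with a constant independent of $\tau$.

Energy estimates are available when the pressure is extrapolated to first order [6, 7]. For second-order extrapolation, computations and normal-mode analyses in simple geometries have indicated stability [6, 13, 14, 16]. The question for (1.2) was raised in [6, 5] and is still listed as open in [21].

Several authors have instead modified the scheme. Huang and Shen [10, 11] introduced shifted backward differentiation formulas (BDF) of orders two to four. They proved (S2) for these on $C^3$ domains, using the commutator estimate of Liu, Liu and Pego [15] and Grönwall's inequality. Huang, Shen and Wang [12] obtained bounds uniform in time by adding nonlinear scalar corrections. Seibold, Shirokoff and Zhou [19] treated channel flow with coefficients tuned to the problem. On the negative side, Shen [20] showed that second-order extrapolation destabilizes the singularly perturbed system underlying the non-rotational pressure-correction method. That argument does not cover (1.2), whose pressure update contains the term $\operatorname{div}u^n$.

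Our reformulation of the splitting resembles a device that Hu, Ji and Li [9] used for a model of smectic liquid crystals. They rewrite an exponential integrator exactly as an implicit scheme whose weights are functions of a self-adjoint operator. Scalar inequalities for the weights then give estimates that are uniform in the mesh. For splitting schemes, the operator is the Neumann Laplacian, and the estimates are uniform in the domain. This uniformity allows us to pass to singular limits of domains and to find a growing mode there.

We obtain the following results for every scheme of Section 2 with pressure extrapolation of order $r\ge2$.

- Property (S1) fails on a bounded $C^\infty$ domain, for $d=2$ and for $d=3$.
- Property (S2) fails on a bounded Lipschitz domain in $\mathbb R^3$ that is smooth except at one point. Along a sequence $\tau_j\to0$, a mode is amplified by at least a fixed factor $\varrho>1$ in every step.
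- On the same domain, the error for some $C^\infty$ solution of (1.1) grows exponentially in $1/\tau_j$ along a subsequence.

In particular, in the stability theorems of [10, 11] the dependence on $T$ cannot be removed, and $C^3$ cannot be weakened to Lipschitz. Our results concern time discretizations. They do not exclude (S2) on a fixed smooth domain.

Several ingredients are classical. The interpretation of projection methods as pseudo-compressibility methods is due to Rannacher [17], and the weight that appears below is the inverse of the Cahouet–Chabard preconditioner [2]. Small obstacles can be solid for the Dirichlet problem and negligible for the Neumann problem, as shown by Rauch and Taylor [18]. The thin-channel limit is a lubrication limit in the sense of [1].

Section 2 describes the schemes. Section 3 gives the reformulation and treats first-order extrapolation. Section 4 constructs the growing modes, and Section 5 proves divergence. Section 6 concludes, and two auxiliary lemmas are proved in the appendix.

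## 2. Multistep splitting schemes

### 2.1. Notation and function spaces

Functions may be complex valued. The pairing $(u,v)=\int_\Omega u\cdot v$ is bilinear, and $\|u\|^2=(u,\bar u)$. The norm of $H^{-1}$ is dual to the full $H^1$ norm on $H_0^1$. Functions in $H_0^1$ are extended by zero. Lipschitz domains are locally epigraphs of Lipschitz functions.

Let $Q$ be the orthogonal projection of $L^2(\Omega)^d$ onto $\nabla H^1(\Omega)$, and let $P=I-Q$. Let $N\ge0$ be the operator $-\Delta$ on $L^2(\Omega)$ with Neumann conditions. For $u,v\in H_0^1(\Omega)^d$,
$$
(\nabla u,\nabla v)=(\operatorname{curl}u,\operatorname{curl}v)+(\operatorname{div}u,\operatorname{div}v),\qquad
Qu=\nabla\varphi,\quad N\varphi=-\operatorname{div}u, \tag{2.1}
$$
where $\varphi$ has mean zero.

### 2.2. The schemes

Let $\alpha,\beta,\gamma$ be real polynomials of degree at most $k$, with coefficients $\alpha_j,\beta_j,\gamma_j$. We assume $\alpha_0>0$, $\beta_0>0$, $\gamma_0=0$, $\beta(1)=1$, and
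$$
\alpha(\zeta)=(1-\zeta)+O\big((1-\zeta)^2\big),\qquad
\beta(\zeta)-\gamma(\zeta)=c_0(1-\zeta)^r+O\big((1-\zeta)^{r+1}\big),\quad c_0>0. \tag{2.2}
$$
We call $r\ge1$ the *order of the pressure extrapolation*. The sign of $c_0$ is automatic when $\beta-\gamma$ has no zero in $(0,1)$.

Write $(\beta u)^n=\sum_j\beta_ju^{n-j}$, and similarly for $\alpha$ and $\gamma$. We consider consistent splitting (type C) and projection (type P) schemes:
$$
\partial_\tau u^n=\frac{(\alpha u)^n}{\tau}\quad\text{(type C)},\qquad
\partial_\tau u^n=\frac1\tau\Big(\alpha_0u^n+\sum_{j\ge1}\alpha_jPu^{n-j}\Big)\quad\text{(type P)}.
$$
For $n\ge k$, the scheme determines $u^n\in H_0^1(\Omega)^d$ and then $p^n\in L^2(\Omega)$ from
$$
\begin{aligned}
&(\partial_\tau u^n,v)+(\nabla(\beta u)^n,\nabla v)-((\gamma p)^n,\operatorname{div}v)=(f^n,v)\qquad\forall v\in H_0^1(\Omega)^d,\\
&\nabla\phi^n=Q\,\partial_\tau u^n,\qquad (\beta p)^n=(\gamma p)^n+\phi^n-\operatorname{div}(\beta u)^n .
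\end{aligned}\tag{2.3}
$$
Here $p^n$ and $\phi^n$ have mean zero, $t_n=n\tau$, and $f^n=f(t_n+\sigma\tau)$ for a fixed real $\sigma$. The scheme *starts from rest* if $u^n$, $p^n$ and $f^n$ vanish for $n<k$.

The following schemes have $r=2$.

| Scheme | Type | $\alpha$ | $\beta$ | $\beta-\gamma$ |
|---|---|---|---|---|
| Guermond–Shen (1.2) | C | BDF2 | $1$ | $(1-\zeta)^2$ |
| Johnston–Liu [13] | C | $1-\zeta$ | $(1+\zeta)/2$ | $(1-\zeta)^2/2$ |
| Huang–Shen [10, 11], shift $b$ | C | shifted BDF2 | $b-(b-1)\zeta$ | $b(1-\zeta)^2$ |
| Karniadakis–Israeli–Orszag [14] | P | BDF2 or BDF3 | $1$ | $(1-\zeta)^2$ |

The third- and fourth-order schemes of [11] have $\beta-\gamma=21(1-\zeta)^3$ and $165(1-\zeta)^4$. Type P with $\beta=1$ is the rotational pressure-correction method [23, 7].

**Remark 2.1.** Some of these schemes are usually written with a curl–curl term. Suppose that $\Omega$ is smooth, $Qf^n=0$, and the scheme starts from rest. By induction, $u^n\in H^2$ and $p^n\in H^1$. Applying $Q$ to the momentum equation shows that the second line of (2.3) is equivalent to
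$$
\nabla p^n=-Q\operatorname{curl}\operatorname{curl}u^n .
$$
This is the pressure equation of [13, 10, 11]. For type P with $\beta=1$, the momentum equation then becomes $\tau^{-1}(\alpha u)^n-\Delta u^n+\nabla\hat p^n=f^n$, where
$$
\nabla\hat p^n=-Q\Big(\tau^{-1}\sum_{j\ge1}\alpha_ju^{n-j}+\operatorname{curl}\operatorname{curl}(\gamma u)^n\Big).
$$
This is the scheme of [14]. We use (2.3) because it makes sense on every Lipschitz domain.

## 3. Reformulation and stability analysis

Define the scalar functions
$$
\lambda=\frac{\alpha(\zeta)}{\tau\beta(\zeta)},\qquad
\epsilon=1-\frac{\gamma(\zeta)}{\beta(\zeta)},\qquad
\mu=\begin{cases}\lambda&\text{(type C)},\\ \alpha_0/(\tau\beta(\zeta))&\text{(type P)},\end{cases}
$$
$$
\eta=\frac{\epsilon}{1-\epsilon},\qquad m=\frac{\mu-\epsilon\lambda}{1-\epsilon},\qquad \psi_m(y)=\frac{y}{m+y}.
$$
On $H_0^1(\Omega)^d$ we introduce the symmetric bilinear form
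$$
\mathfrak a_\zeta(u,v)=\lambda(Pu,v)+(\operatorname{curl}u,\operatorname{curl}v)+\epsilon^{-1}\big[\mu(Qu,v)+(\operatorname{div}u,\operatorname{div}v)\big]. \tag{3.1}
$$
We call $\zeta$ *singular* if $\mathfrak a_\zeta(u_*,\cdot)=0$ for some $u_*\ne0$, and we call $u_*$ a *null vector*.

**Lemma 3.1 (Implicit reformulation).**

(i) If the scheme starts from rest, the formal power series $u(\zeta)=\sum u^n\zeta^n$ and $f(\zeta)=\sum f^n\zeta^n$ satisfy
$$
\beta(\zeta)\,\mathfrak a_\zeta(u(\zeta),v)=(f(\zeta),v)\qquad\forall v\in H_0^1(\Omega)^d. \tag{3.2}
$$

(ii) Let $\zeta$, $\beta(\zeta)$ and $\epsilon$ be nonzero, and let $u_*$ be a null vector. Then there is $p_*$ such that $(u^n,p^n)=\zeta^{-n}(u_*,p_*)$ solves (2.3) with $f=0$.

(iii) Let $\beta(\zeta)\ne0$, $\epsilon\notin\{0,1\}$ and $\operatorname{Re}m>0$. If $\mathfrak a_\zeta(u,\cdot)=(F,\cdot)$, then there is $q\in L^2(\Omega)$ with
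$$
\lambda(u,v)+(\nabla u,\nabla v)-(q,\operatorname{div}v)=(F,v)\qquad\forall v\in H_0^1(\Omega)^d, \tag{3.3}
$$
$$
\operatorname{div}u+\eta\,\psi_m(N)q=0. \tag{3.4}
$$
Both equations are unchanged when a constant is added to $q$.

*Proof.* Take generating functions in (2.3) and divide by $\beta$. With $Qu=\nabla\varphi$, this gives
$$
(\lambda Pu+\mu Qu,v)+(\nabla u,\nabla v)-(1-\epsilon)(p,\operatorname{div}v)=\beta^{-1}(f,v),\qquad
\epsilon p=\mu\varphi-\operatorname{div}u .
$$
Eliminating $p$ and using (2.1) proves (i). The same two equations with $f=0$ characterize solutions of the form $\zeta^{-n}(u,p)$, which proves (ii).

By (2.1), we also have
$$
\mathfrak a_\zeta(u,v)=\lambda(u,v)+(\nabla u,\nabla v)+\eta^{-1}\big[m(Qu,v)+(\operatorname{div}u,\operatorname{div}v)\big]. \tag{3.5}
$$
Hence (iii) holds with $q=\eta^{-1}(m+N)\varphi$. ∎

The splitting is thus a fully implicit Stokes scheme whose constraint is relaxed by the weight $\eta\psi_m(N)$. For $\operatorname{Re}m>0$ and $y\ge0$,
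$$
|\psi_m(y)|\le\sqrt2\,\psi_{|m|}(y),\qquad 0\le\psi_{|m|}(y)\le\min\{1,y/|m|\}.
$$
Define the seminorm $|q|_m^2=(\psi_{|m|}(N)q,\bar q)$. The spectral theorem gives, on every domain,
$$
|(\psi_m(N)q,q')|\le\sqrt2\,|q|_m|q'|_m,\qquad |q|_m\le\|q\|,\qquad |q|_m\le|m|^{-1/2}\|\nabla q\|. \tag{3.6}
$$

The next statement is a form of the known stability of first-order extrapolation [6, 7]. We include it to show that the hypothesis $r\ge2$ in Section 4 cannot be relaxed.

**Proposition 3.2.** Let $\beta=1$ and $\gamma=\zeta$, and let $\alpha$ be BDF1 or BDF2. For either type, every bounded Lipschitz domain and every $\tau>0$, the solution starting from rest satisfies
$$
\sum_n\|\nabla u^n\|^2\le4\sum_n\|f^n\|_*^2,\qquad \|f\|_*:=\sup_{v\ne0}\frac{|(f,v)|}{\|\nabla v\|}.
$$

*Proof.* Let $|\zeta|<1$. Then $\operatorname{Re}\lambda>0$ by A-stability, and $\operatorname{Re}\epsilon^{-1}=\operatorname{Re}(1-\zeta)^{-1}>1/2$. The quantity $\tau\mu/\epsilon$ equals $1$, $(3-\zeta)/2$ or $\alpha_0/(1-\zeta)$, so its real part is positive. By (3.1),
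$$
\operatorname{Re}\mathfrak a_\zeta(u,\bar u)\ge\tfrac12\|\nabla u\|^2 .
$$
Therefore the solution of (3.2) is holomorphic in the unit disc and satisfies $\|\nabla u(\zeta)\|\le2\|f(\zeta)\|_*$. Parseval's identity completes the proof. ∎

## 4. Instability analysis

We now fix a scheme (2.2)–(2.3) with $r\ge2$. A *$\varrho$-mode* is a solution $\zeta^{-n}(u_*,p_*)$ of the unforced scheme with $u_*\ne0$ and $|\zeta|^{-1}\ge\varrho$.

**Theorem 4.1 (Order barrier).** There is $\varrho>1$, depending only on the scheme, with the following properties.

(i) For $d\in\{2,3\}$ and every $\tau>0$, the scheme has a $\varrho$-mode on some bounded $C^\infty$ domain in $\mathbb R^d$.

(ii) Every sequence of positive steps tending to zero has a subsequence $(\tau_j)$ for which the following holds. There is a bounded Lipschitz domain in $\mathbb R^3$, of class $C^\infty$ except at one boundary point, on which the scheme has a $\varrho$-mode for every $\tau_j$.

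The domains contain a deep pit, divided into two channels by a row of fine blades. The viscous step sees the row as a solid wall, while the pressure Poisson step hardly sees it. As a result, a pressure difference between the channels is corrected with too long a delay, and it oscillates with growing amplitude. We work in $\mathbb R^3$ and describe the changes for $d=2$ in the final proof.

### 4.1. The dispersion relation

Write $x=(x',x_3)$, $S=(-1,1)\times(0,1)$ and $S_\pm=S\cap\{\pm x_1>0\}$. For $\operatorname{Re}\xi>0$, let $w_\xi$ solve $(\xi-\Delta_{x'})w_\xi=1$ on each square $S_\pm$ with zero boundary values. Set
$$
K(\xi)=\int_{S_+}w_\xi,\qquad
Y(\xi)=\begin{cases}\tanh(\sqrt\xi)/\sqrt\xi&\text{(type C)},\\ \alpha_0^{-1/2}&\text{(type P)},\end{cases}
$$
$$
d_\nu(\xi)=\kappa_\nu^2K(\xi)+c_0\xi^rY(\xi),\qquad \kappa_\nu=(\nu+\tfrac12)\pi,\quad \nu=0,1,2,\dots \tag{4.1}
$$

**Lemma 4.2.** In the half-plane $\operatorname{Re}\xi>0$, the function $K$ does not vanish. The zeros of all the $d_\nu$ have no accumulation point there, and no two $d_\nu$ share a zero. Moreover, some $d_{\nu_*}$ has a zero $\xi_*$ with $\operatorname{Re}\xi_*>0$ and $\operatorname{Im}(\xi_*^r)>0$.

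The proof is in Appendix A.1. Put $\kappa_*=\kappa_{\nu_*}$. Fix a closed disc $\mathcal V\subset\{\operatorname{Re}\xi>0,\ \operatorname{Im}(\xi^r)>0\}$, centered at $\xi_*$, that contains no other zero of any $d_\nu$.

For a large integer $L$, set
$$
a=\frac1L,\qquad \tau_L=\begin{cases}a^{2/r}&\text{(type C)},\\ a^{4/(2r+1)}&\text{(type P)},\end{cases}\qquad
\mathcal U=\{1-\tau_L\xi:\ \xi\in\mathcal V\}.
$$
Through Section 4.3, $C$ denotes constants independent of $L$ and of the domain $D$ introduced below.

Let $\tau=\tau_L$ and $\zeta=1-\tau_L\xi$. By (2.2), as $L\to\infty$, uniformly on $\mathcal V$,
$$
\lambda\to\xi,\qquad \tau_L^{-r}\eta\to c_0\xi^r,\qquad m\to\xi\ \ \text{(type C)},\qquad \tau_Lm\to\alpha_0\ \ \text{(type P)}.
$$
Consequently, for both types,
$$
\eta\to0,\qquad \frac{\eta}{a^2}\,\frac{\tanh\sqrt m}{\sqrt m}\to c_0\xi^rY(\xi),\qquad
|\eta|\le Ca^2|m|^{1/2},\qquad C^{-1}\le|m|\le CL. \tag{4.2}
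$$

For large $L$ we have $\mathcal U\subset\{0<|\zeta|<1\}$. On $\mathcal U$ the hypotheses of Lemma 3.1(iii) hold and $\operatorname{Im}\eta>0$. Hence there is a unimodular $\omega=\omega(\zeta)$ with $\operatorname{Re}\omega>0$ and $\operatorname{Re}(\omega/\eta)=0$. By (3.5), for every step $\tau>0$ and every domain,
$$
\|\nabla u\|^2\le C_{\mathcal U}\big(\operatorname{Re}[\omega\,\mathfrak a_\zeta(u,\bar u)]/\operatorname{Re}\omega+\tau^{-1}C_{\mathcal U}\|u\|^2\big),\qquad \zeta\in\mathcal U, \tag{4.3}
$$
where $C_{\mathcal U}\ge1$ and a positive lower bound for $\operatorname{Re}\omega$ depend only on $\mathcal U$ and the scheme. Thus $\mathfrak a_\zeta$ is Fredholm of index zero. It is invertible at nonsingular points, and its inverse is holomorphic there.

**Definition.** Let $\Phi\in C_c^\infty(\mathbb R^d)^d$ be real and divergence free. A bounded Lipschitz domain $\Omega\supset\operatorname{supp}\Phi$ is *resonant for $(\tau,\Phi)$* if:

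- **(R1)** $\mathcal U$ contains a singular point, and $\partial\mathcal U$ contains none;
- **(R2)** every null vector $u_*$ at a point of $\mathcal U$ satisfies $|(u_*,\Phi)|>\|u_*\|$.

### 4.2. The pit and uniform pressure estimates

Let $J=L^8$, $\delta=J^{-2}$ and $y_l=(l-\frac12)/J$ for $1\le l\le J$. Define the Lipschitz function
$$
g_L(x')=\frac L\delta\min\Big\{\delta,\ \operatorname{dist}(x',\mathbb R^2\setminus S),\ \min_l\big(|x_1|/\delta+|x_2-y_l|\big)\Big\}
$$
and the pit $Z=\{x:\ -g_L(x')<x_3\le0\}$.

Put $s=s(x_3)=\delta a\max\{-x_3,0\}$. Then $Z$ is the region
$$
\{-L<x_3\le0,\ |x_1|<1-s,\ s<x_2<1-s\}
$$
with the $J$ *blades* $\{|x_1|\le\delta(s-|x_2-y_l|)\}$ removed. The blades stand along the rectangle $\Sigma=\{0\}\times(0,1)\times(-L,0)$. Let $\Gamma$ be the union of their lateral surfaces and the two walls $|x_1|=1-s$.

A bounded Lipschitz domain $D$ is *admissible* if:

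- it coincides with $\{x_3>0\}$ in the ball $B(0,2L)$;
- for every $y\in D$, the set $D\cap B(y,2)$ is star-shaped with respect to a ball of radius $1/4$.

In this and the next subsection, $\Omega=D\cup Z$ with $D$ admissible. This is a Lipschitz domain. Its *cells* are the sets
$$
\Omega\cap\big(S_\pm\times(-i-1,-i+1)\big),\qquad i=0,\dots,L-1 .
$$

**Lemma 4.3.** For large $L$ the following statements hold.

(a) Each cell is star-shaped with respect to a ball of radius $1/4$. If a smooth bounded domain coincides with $\{x_3>0\}$ near the origin, all its sufficiently large dilates are admissible.

(b) The set $(S\times(-L,0))\setminus Z$ has volume at most $CL\delta$. The blades have total surface area at most $CL/J$. Moreover, $\|w\|_{L^2(\Gamma)}\le C\|w\|_{H^1(\Omega)}$.

(c) Every $u\in H_0^1(\Omega)$ satisfies $\|u\|_{L^2(\Sigma)}\le Ca^2\|u\|_{H^1}$.

The proof is in Appendix A.2. We use the slow variable $z=ax_3$ and the space
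$$
\mathcal H=\{\Theta=(\Theta_+,\Theta_-)\in H^1(-1,0)^2:\ \Theta(0)=0\},\qquad \|\Theta\|_{\mathcal H}=\|\Theta'\|_{L^2(-1,0)} .
$$
For $\Theta\in\mathcal H$, put $\Theta^{\rm e}=(\Theta_++\Theta_-)/2$ and $\Theta^{\rm o}=(\Theta_+-\Theta_-)/2$. Let $\widetilde\Theta$ equal $\Theta_\pm(ax_3)$ on $Z\cap\{\pm x_1>0\}$ and zero on $D$.

**Lemma 4.4 (Pressure decomposition).** Let $q\in L^2(\Omega)$ and $M=\|\nabla q\|_{H^{-1}(\Omega)}$. After adding a constant to $q$, we can write
$$
q=a^{-1}\widetilde\Pi+q_1+q_2,\qquad a^{-1/2}\|\Pi\|_{\mathcal H}+\|\nabla q_1\|+\|q_2\|\le CM,
$$
where $\Pi\in\mathcal H$, $q_1\in H^1(\Omega)$ and $q_1=0$ on $Z$.

*Proof.* Suppose that $O$ has diameter at most $4$ and is star-shaped with respect to a ball of radius $1/4$. Let $q_O$ be the mean of $q$ on $O$. Bogovskiĭ's theorem [4, Lemma III.3.1] gives
$$
\|q-q_O\|_{L^2(O)}\le C\|\nabla q\|_{H^{-1}(O)}
$$
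with an absolute constant. For a family of such sets $O\subset\Omega$ with bounded overlap, we test $\nabla q$ with the sum of its local Riesz representatives and obtain
$$
\sum_O\|q-q_O\|_{L^2(O)}^2\le CM^2. \tag{4.4}
$$

Choose a maximal $\frac12$-separated set of points $y\in D$, and put $O_y=D\cap B(y,2)$. Let $\chi_y$ be a partition of unity on $D$, subordinate to the balls $B(y,1)$, with $|\nabla\chi_y|\le C$. Set $q_1=\sum\chi_yq_{O_y}$. Then
$$
q-q_1=\sum\chi_y(q-q_{O_y}),\qquad \nabla q_1=\sum(q_{O_y}-q)\nabla\chi_y .
$$
By (4.4), both have $L^2(D)$ norm at most $CM$.

Add a constant to $q$ so that $q_1$ has mean zero on the half-ball $D\cap B(0,4)$. By Poincaré's inequality, $q_1$ and $q$ have $L^2$ norm at most $CM$ there. We may therefore multiply $q_1$ by a cutoff that equals $0$ on $B(0,3)$ and $1$ outside $B(0,4)$ without losing the bounds. We then extend $q_1$ by zero to $Z$.

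Fix one channel, and let $c_i$ be the mean of $q$ on its $i$th cell. Consecutive cells overlap in a set of volume at least $1/2$, and the top cell contains $S_\pm\times(0,1)$. Thus (4.4) yields
$$
|c_0|^2+\sum_i|c_{i+1}-c_i|^2\le CM^2 .
$$
Let $a^{-1}\Pi_\pm(ax_3)$ be the piecewise linear function that equals $c_i-c_0$ at $x_3=-i$ and is constant on $(-L,1-L)$. Then $\|\Pi\|_{\mathcal H}^2\le CaM^2$. By (4.4) again, $\|q-a^{-1}\widetilde\Pi\|_{L^2(Z)}\le CM$. Take $q_2$ to be the remainder. ∎

The next lemma shows that the blades are negligible for the weight $\psi_m(N)$.

**Lemma 4.5.** Let $\operatorname{Re}m>0$ and $C^{-1}\le|m|\le CL$. For $\Pi,\Theta\in\mathcal H$,
$$
\Big|a\,(\psi_m(N)\widetilde\Pi,\widetilde\Theta)-2\,\frac{\tanh\sqrt m}{\sqrt m}\int_{-1}^0\Pi^{\rm o}\Theta^{\rm o}\,dz\Big|
\le Ca|m|^{-1/2}\|\Pi\|_{\mathcal H}\|\Theta\|_{\mathcal H}. \tag{4.5}
$$
In particular,
$$
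a\,|\widetilde\Pi|_m^2\le C|m|^{-1/2}\big(\|\Pi\|_{L^2(-1,0)}^2+a\|\Pi\|_{\mathcal H}^2\big). \tag{4.6}
$$

*Proof.* Normalize $\|\Pi\|_{\mathcal H}=\|\Theta\|_{\mathcal H}=1$. We have $\psi_m(N)\widetilde\Theta=\widetilde\Theta-\phi$, where $\phi=m(m+N)^{-1}\widetilde\Theta$. Define $\phi_0=0$ on $D$, and on $Z$ let
$$
\phi_0=\Theta^{\rm e}(ax_3)+\Theta^{\rm o}(ax_3)\operatorname{sgn}(x_1)\Big(1-\frac{\cosh(\sqrt m\,(1-|x_1|))}{\cosh\sqrt m}\Big).
$$
Then $\phi_0\in H^1(\Omega)$, it is $C^1$ in $x_1$ on $Z$, and $(m-\partial_1^2)\phi_0=m\widetilde\Theta$ there. For $w\in H^1(\Omega)$, integration by parts in $x_1$ gives
$$
m(\phi_0-\phi,w)+(\nabla(\phi_0-\phi),\nabla w)=(\partial_3\phi_0,\partial_3w)+\int_\Gamma n_1\,\partial_1\phi_0\,w, \tag{4.7}
$$
where $n_1$ is the first component of the outer normal.

We have $\|\partial_3\phi_0\|\le Ca^{1/2}$. Also, $|\partial_1\phi_0|\le C|m|^{1/2}$ on the blades and $|\partial_1\phi_0|\le C|m|\delta$ on the two walls. Lemma 4.3(b) then gives $\|\partial_1\phi_0\|_{L^2(\Gamma)}\le Ca^3$. Hence the right-hand side of (4.7) is at most $Ca^{1/2}\|w\|_{H^1}$.

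Taking $w=\overline{\phi_0-\phi}$, we find $\|\phi_0-\phi\|\le Ca^{1/2}|m|^{-1/2}$. Since $\|\widetilde\Pi\|\le Ca^{-1/2}$,
$$
a\,|(\widetilde\Pi,\phi_0-\phi)|\le Ca|m|^{-1/2}.
$$

If $a(\widetilde\Pi,\widetilde\Theta-\phi_0)$ is integrated over the full box $S\times(-L,0)$, it equals the main term in (4.5). By Lemma 4.3(b), restricting the integral to $Z$ changes it by at most $C\delta\le Ca|m|^{-1/2}$. This proves (4.5). Applying (4.5) with $|m|$ in place of $m$ and $\Theta=\bar\Pi$ gives (4.6). ∎

### 4.3. The thin-channel limit

Let $F=\operatorname{sgn}(x_1)\cos(\kappa_*ax_3)\,e_3$ on $Z$, and let $F=0$ on $D$.

**Lemma 4.6.** Consider a sequence $L\to\infty$ with arbitrary admissible domains $D_L$. Let $\tau=\tau_L$ and $\zeta_L=1-\tau_L\xi_L$, where $\xi_L\to\xi$ in $\mathcal V$. Suppose that
$$
\mathfrak a_{\zeta_L}(u_L,\cdot)=\theta_L(F,\cdot),\qquad \theta_L\to\theta\in\mathbb C,\qquad a\|u_L\|_{H^1}^2\le C .
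$$
Then, along a subsequence, there is $\Pi\in H^1(-1,0)$ with $\Pi(0)=0$ such that the following statements hold.

(i) The functions $U_L(x',z)=u_{L,3}(x',z/a)$ converge weakly in $L^2(S_\pm\times(-1,0))$ to $\pm(\theta\cos\kappa_*z-\Pi')\,w_\xi$.

(ii) For every $\nu\ge0$,
$$
d_\nu(\xi)\int_{-1}^0\Pi\,\sin(\kappa_\nu z)\,dz=\begin{cases}\tfrac12\theta\kappa_*K(\xi),&\nu=\nu_*,\\0,&\nu\ne\nu_*.\end{cases} \tag{4.8}
$$

(iii) If $\theta=0$ and $\Pi=0$, then $a\|u_L\|_{H^1}^2\to0$.

*Proof.* Let $q$ be the pressure in (3.3)–(3.4). By (3.3), $\|\nabla q\|_{H^{-1}}\le Ca^{-1/2}$. Lemma 4.4 and (3.6) give
$$
q=a^{-1}\widetilde\Pi_L+q_1+q_2,\qquad \|\Pi_L\|_{\mathcal H}\le C,\qquad \|q_2\|+|q_1+q_2|_m\le Ca^{-1/2}. \tag{4.9}
$$
Pass to a subsequence along which $\Pi_L\to(\Pi_+,\Pi_-)$ weakly in $\mathcal H$ and strongly in $L^2$, and $U_L\rightharpoonup U$ in $L^2(-1,0;H_0^1(S))$. By Lemma 4.3(c), $U$ vanishes on $\{x_1=0\}$.

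*Momentum equation.* Let $w\in C_c^\infty(S_\pm)$ and $\chi\in C_c^\infty(-1,0)$. For large $L$, the field $v=w(x')\chi(ax_3)e_3$ is supported in $Z$, and $\|\partial_3v\|\le Ca^{1/2}$. Insert $v$ in (3.3) and multiply by $a$. The terms $a(\partial_3u_L,\partial_3v)$ and $a(q_2,\operatorname{div}v)$ are $O(a)$, and $q_1$ does not contribute. In the limit,
$$
(\xi-\Delta_{x'})U=\pm\theta\cos\kappa_*z-\Pi_\pm'\qquad\text{on }S_\pm\times(-1,0).
$$
Thus
$$
U=(\pm\theta\cos\kappa_*z-\Pi_\pm')\,w_\xi. \tag{4.10}
$$

*Constraint.* Pair (3.4) with $\widetilde\Theta$, where $\Theta\in\mathcal H$ is fixed. Integration by parts in the two boxes $S_\pm\times(-L,0)$ gives
$$
(\operatorname{div}u_L,\widetilde\Theta)=-\sum_\pm\int_{-1}^0\!\int_{S_\pm}U_L\,\Theta_\pm'\,dx'\,dz-2\int_\Sigma u_{L,1}\,\Theta^{\rm o}(ax_3).
$$
The last term is $O(a)$ by Lemma 4.3(c). By (3.6), (4.9), (4.6) and (4.2),
$$
|\eta\,(\psi_m(N)(q_1+q_2),\widetilde\Theta)|\le C|\eta|\,a^{-1}|m|^{-1/4}\le C|\eta|^{1/2}\to0 .
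$$
By (4.5) and (4.2),
$$
\eta a^{-1}(\psi_m(N)\widetilde\Pi_L,\widetilde\Theta)\to2c_0\xi^rY(\xi)\int_{-1}^0\Pi^{\rm o}\Theta^{\rm o}\,dz .
$$
Combining these limits with (4.10), we obtain
$$
K(\xi)\int_{-1}^0\Big[(\Pi^{\rm e})'(\Theta^{\rm e})'+\big((\Pi^{\rm o})'-\theta\cos\kappa_*z\big)(\Theta^{\rm o})'\Big]dz+c_0\xi^rY(\xi)\int_{-1}^0\Pi^{\rm o}\Theta^{\rm o}\,dz=0 .
$$
Since $K(\xi)\ne0$, we have $\Pi^{\rm e}=0$. Put $\Pi=\Pi^{\rm o}$. Then (4.10) is statement (i), and the choice $\Theta^{\rm o}=\sin\kappa_\nu z$ gives (ii).

*Energy.* Take $v=\bar u_L$ in (3.3) and use (3.4) and (3.6). Since $\operatorname{Re}\lambda\to\operatorname{Re}\xi>0$, estimates (4.9), (4.6) and (4.2) give
$$
a\|u_L\|_{H^1}^2\le C\big(|\theta_L|+a|\eta|\,|q|_m^2\big)\le C\big(|\theta_L|+|\eta|+\|\Pi_L\|_{L^2(-1,0)}^2+a\big).
$$
This proves (iii). ∎

Choose real functions $A\in C_c^\infty(S_+)$ and $\chi\in C_c^\infty(-1,0)$ with
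$$
\int_{S_+} w_{\xi_*}\partial_1A\ne0,\qquad \int_{-1}^0\chi\cos\kappa_*z\,dz\ne0 .
$$
The first choice is possible because $\partial_1w_{\xi_*}\not\equiv0$. The field
$$
\Phi_L=\big(-aA(x')\chi'(ax_3),\ 0,\ \partial_1A(x')\chi(ax_3)\big)
$$
is divergence free, and it is supported in the interior of $Z$ for large $L$.

**Proposition 4.7.** If $L$ is large enough, then $D\cup Z$ is resonant for $(\tau_L,\Phi_L)$ for every admissible $D$.

*Proof.* Otherwise, one of the defining conditions fails along a sequence $L\to\infty$ with admissible $D_L$. We pass to subsequences without further mention.

First let $u_L$ be null vectors at points of $\mathcal U$, normalized by $a\|u_L\|_{H^1}^2=1$. Apply Lemma 4.6 with $\theta_L=0$. By (iii), $\Pi\ne0$. The functions $\sin\kappa_\nu z$ are complete in $L^2(-1,0)$, so (4.8) forces $\xi=\xi_*$ and $\Pi=b\sin\kappa_*z$ with $b\ne0$. In particular, the singular points cannot lie on $\partial\mathcal U$. By (i),
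$$
a\,(u_L,\Phi_L)\to-b\kappa_*\int_{-1}^0\chi\cos\kappa_*z\,dz\int_{S_+}w_{\xi_*}\partial_1A\ne0,
$$
whereas $a\|u_L\|\le a^{1/2}\to0$. Hence (R2) cannot fail along the sequence.

It remains to exclude that $\mathcal U$ contains no singular point. In that case the solution $u_L(\xi)$ of $\mathfrak a_{1-\tau_L\xi}(u,\cdot)=(F,\cdot)$ is holomorphic near $\mathcal V$. Put
$$
E_L=\max_{\xi\in\partial\mathcal V}a^{1/2}\|u_L(\xi)\|_{H^1}.
$$
Suppose that $E_L\to\infty$. Apply Lemma 4.6 to $u_L(\xi_L)/E_L$ at a maximizing point $\xi_L$. Then $\theta=0$ and $\xi\in\partial\mathcal V$, so $\Pi=0$ by (4.8). This contradicts (iii) and the normalization.

Thus $E_L$ is bounded. By the maximum principle, so is $a^{1/2}\|u_L(\xi_*)\|_{H^1}$. Lemma 4.6 now applies with $\theta=1$ and $\xi=\xi_*$. For $\nu=\nu_*$, equation (4.8) reads $0=\frac12\kappa_*K(\xi_*)$, which is false. ∎

### 4.4. Perturbation of the domain and proof of the main theorem

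Fix such an $L$. This fixes $\mathcal U$, and we set
$$
\varrho=\Big(\max_{\zeta\in\mathcal U}|\zeta|\Big)^{-1}>1 .
$$
For uniformly bounded Lipschitz domains, write $\Omega_j\to\Omega$ if $|\Omega_j\setminus\Omega|\to0$ and every compact subset of $\Omega$ lies in $\Omega_j$ for large $j$.

**Lemma 4.8 (Persistence).** If $\Omega$ is resonant for $(\tau,\Phi)$ and $\Omega_j\to\Omega$, then $\Omega_j$ is resonant for $(\tau,\Phi)$ for all large $j$.

*Proof.* Let $\mathfrak a^j$ and $Q_j$ refer to $\Omega_j$. Suppose that
$$
\mathfrak a^j_{\zeta_j}(u_j,\cdot)=\theta_j(\Phi,\cdot),\qquad \zeta_j\to\zeta\ \text{ in }\mathcal U,\qquad \theta_j\to\theta,\qquad \sup_j\|u_j\|<\infty .
$$
By (4.3) and Rellich's theorem, a subsequence converges to some $u$, weakly in $H^1(\mathbb R^d)$ and strongly in $L^2$. The limit vanishes outside $\Omega$, so $u\in H_0^1(\Omega)^d$.

Let $w$ be a weak limit of the fields $Q_ju_j$, extended by zero. It vanishes outside $\Omega$ and is orthogonal to the divergence-free fields in $C_c^\infty(\Omega)^d$. Hence $w\in\nabla H^1(\Omega)$. Also, $(w-u,\nabla\phi)=0$ for all $\phi\in C_c^\infty(\mathbb R^d)$, so $w=Qu$. Testing with fields in $C_c^\infty(\Omega)^d$, we conclude that
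$$
\mathfrak a_\zeta(u,\cdot)=\theta(\Phi,\cdot).
$$

Apply this to null vectors with $\|u_j\|=1$. Their limits are null vectors on $\Omega$. Thus, for large $j$, there is no singular point on $\partial\mathcal U$ and (R2) holds.

Suppose that $\mathcal U$ has no singular point for infinitely many $j$. The solutions of $\mathfrak a^j_\zeta(u,\cdot)=(\Phi,\cdot)$ are then holomorphic near $\mathcal U$. They are uniformly bounded in $L^2$ on $\partial\mathcal U$, since otherwise normalization would give a null vector for $\Omega$ at a point of $\partial\mathcal U$. By the maximum principle they are uniformly bounded on $\mathcal U$.

Hence $\mathfrak a_\zeta(u,\cdot)=(\Phi,\cdot)$ is solvable on $\Omega$ at a singular point $\zeta$. Testing with a null vector $u_*$ and using symmetry gives $(\Phi,u_*)=0$. This contradicts (R2). ∎

*Proof of Theorem 4.1.* Resonance is invariant under the change of scale
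$$
\Omega\mapsto x_0+h\Omega,\qquad \tau\mapsto h^2\tau,\qquad \Phi\mapsto h^{-d/2}\Phi((\cdot-x_0)/h), \tag{4.11}
$$
because this change multiplies (3.1) by a constant. By Lemma 3.1(ii), a resonant domain carries a $\varrho$-mode.

*Part (ii).* Fix a smooth bounded domain $D_0\subset\{x_3>0\}$ whose boundary contains $[-2,2]^2\times\{0\}$. For a Lipschitz function $g\ge0$ supported in $[-1,1]^2$, put
$$
\Omega_g=D_0\cup\{x:\ -g(x')<x_3\le0\}.
$$
Uniform convergence of $g$ implies convergence of $\Omega_g$ in the sense of Lemma 4.8. Let $B_j\subset\mathbb R^2$, $j\ge1$, be the disjoint discs with centers $x_j'=(2^{-j},0)$ and radii $2^{-j-2}$. Put $x_j=(x_j',0)$.

Starting from $G_0=0$, we construct smooth functions $G_j$ supported in $B_1\cup\dots\cup B_j$, together with numbers $\ell_j>0$. Given $G_{j-1}$, choose a later term $\tau_j$ of the prescribed sequence and put $h_j=(\tau_j/\tau_L)^{1/2}$. If $\tau_j$ is small enough, then:

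- $h_j^{-1}(\Omega_{G_{j-1}}-x_j)$ is admissible, by Lemma 4.3(a);
- the function $b_j=h_j\,g_L((\cdot-x_j')/h_j)$ has compact support in $B_j$;
- $\|b_j\|_\infty\le2^{-j}\min\{1,\ell_1,\dots,\ell_{j-1}\}$.

By Proposition 4.7 and (4.11), the domain $\Omega_{G_{j-1}+b_j}$ is resonant for $(\tau_j,\Phi_j)$, where
$$
\Phi_j=h_j^{-3/2}\Phi_L((\cdot-x_j)/h_j). \tag{4.12}
$$
Let $G_j$ be the sum of $G_{j-1}$ and a mollification of $b_j$ supported in $B_j$. If the mollification is fine enough, Lemma 4.8 shows that $\Omega_{G_j}$ is still resonant. By the same lemma, there is $\ell_j>0$ such that $\Omega_g$ is resonant for $(\tau_j,\Phi_j)$ whenever $\|g-G_j\|_\infty\le\ell_j$.

The functions $G_j$ converge uniformly to a function $G$, and $\|G-G_j\|_\infty\le\ell_j$ for every $j$. The summands of $G$ are nonnegative, have disjoint supports, and have Lipschitz constants at most that of $g_L$. Hence $G$ is Lipschitz. It is smooth away from the origin. The domain $\Omega_G$ is resonant for every $(\tau_j,\Phi_j)$, which proves (ii).

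*Part (i).* For $d=3$, rescale the smooth domain $\Omega_{G_1}$ by (4.11).

For $d=2$, delete the variable $x_2$, so that $S=(-1,1)$, and take $s=0$. Let $Z$ be $S\times(-L,0]$ with the rhombi
$$
|x_1|\le\delta\big(\delta-|x_3+(l-\tfrac12)/J|\big),\qquad 1\le l\le JL,
$$
removed. The proofs of Lemmas 4.2 and 4.3 in the appendix cover this case. Lemmas 4.4–4.6 and Proposition 4.7 use the obstacles only through Lemma 4.3 and the fact that they lie within distance $\delta$ of $\Sigma$, so their proofs are unchanged. Thus $D\cup Z$ is a resonant Lipschitz domain for large $L$. Exhaust it by smooth domains, apply Lemma 4.8, and rescale. Finally, take the smaller of the two values of $\varrho$. ∎

**Remark 4.9.** For the unforced Navier–Stokes equations with extrapolated convection, $f^n$ in (2.3) is a quadratic function of earlier velocities, with values in $H^{-1}$. One step is then a smooth map on $(H_0^1\times L^2)^k$, and its linearization at rest is the Stokes scheme. A fixed point of a $C^2$ map on a Banach space is Lyapunov unstable if the derivative has spectral radius greater than one [8, Theorem 5.1.5]. The state of rest is therefore also unstable for the nonlinear scheme, for the domains and steps of Theorem 4.1.

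## 5. Divergence for smooth solutions

We now show that the growing modes are excited by smooth data, even when the starting values are exact.

**Lemma 5.1.** Let $\Omega$ be resonant for $(\tau,\Phi)$. Start the scheme from rest, with $f^{n_0}=\Phi$ for one $n_0\ge k$ and $f^n=0$ otherwise. Then
$$
\max_{n\le n_1}\|u^n\|_{H^1}\ge c\min\{1,\tau\}\,\varrho^{\,n_1-n_0}\qquad\text{for all }n_1\ge n_0+k,
$$
where $c>0$ depends only on the scheme and on $\mathcal U$.

*Proof.* The form $\mathfrak b_\zeta=\beta(\beta-\gamma)\mathfrak a_\zeta$ is a polynomial $\sum_{l=0}^{2k}\zeta^l\mathfrak b_l$, and
$$
|\mathfrak b_l(w,v)|\le C\big(\tau^{-1}\|w\|\|v\|+\|\nabla w\|\|\nabla v\|\big).
$$
Multiply (3.2) by $\beta-\gamma$ and compare coefficients up to order $n_1$. This gives the polynomial identity
$$
\mathfrak b_\zeta\Big(\sum_{n\le n_1}\zeta^nu^n,\,v\Big)=(\beta-\gamma)(\zeta)\,\zeta^{n_0}(\Phi,v)+\sum_{n\le n_1<n+l}\zeta^{n+l}\,\mathfrak b_l(u^n,v).
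$$
Let $\zeta\in\mathcal U$ be singular, and let $v$ be a null vector with $\|v\|=1$. The left-hand side vanishes by symmetry. By (R2), $|(\Phi,v)|>1$, and by (4.3), $\|\nabla v\|\le C\tau^{-1/2}$. Moreover, $\beta-\gamma$ has no zero on $\mathcal U$. Therefore
$$
|\zeta|^{n_0}\le C(1+\tau^{-1})\,|\zeta|^{n_1}\max_{n\le n_1}\|u^n\|_{H^1},
$$
which is the claim. ∎

Lemma 5.1 disproves (S1) on the smooth domains of Theorem 4.1(i). Since $Q\Phi=0$, Remark 2.1 shows that this also holds for the curl–curl forms of the schemes. The next theorem disproves (S2).

**Theorem 5.2 (Divergence).** Let $r\ge2$ and $T>0$. Let $\Omega$ and $(\tau_j)$ be constructed as in Theorem 4.1(ii) from the steps $T/i$, $i\in\mathbb N$. There is a real solution $u\in C^\infty([0,T]\times\overline\Omega)^3$ of (1.1), with $p=0$ and $u=0$ for $t\le T/4$, for which the scheme started from rest satisfies
$$
\limsup_{j\to\infty}\ \varrho^{-T/(4\tau_j)}\max_{n\tau_j\le T}\|u^n-u(t_n)\|_{H^1}=\infty .
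$$

*Proof.* Let $X$ be the Fréchet space of real divergence-free $C^\infty$ fields on $\mathbb R\times\mathbb R^3$ supported in $[T/4,T/2]\times\overline\Omega$. Every $u\in X$ solves (1.1) with $p=0$ and $f=u_t-\Delta u$. For large $j$, the zero starting values are exact. Define continuous seminorms on $X$ by
$$
\mathcal E_j(u)=\varrho^{-T/(4\tau_j)}\max_{n\tau_j\le T}\|u^n\|_{H^1}.
$$

Choose $\chi_0\in C_c^\infty(-1,1)$ with $\chi_0(0)=0$ and $\chi_0'(0)=1$. Choose $n_0$ so that $t^*=(n_0+\sigma)\tau_j$ lies within $\tau_j$ of $T/3$. For large $j$, the field
$$
v_j(t,x)=\tau_j\,\chi_0\big((t-t^*)/\tau_j\big)\,\Phi_j(x)
$$
belongs to $X$. Its sampled force equals $\Phi_j$ at level $n_0$ and vanishes at all other levels. Since $T/\tau_j-n_0\ge T/(2\tau_j)$ for large $j$, Lemma 5.1 gives
$$
\mathcal E_j(v_j)\ge c\,\tau_j\,\varrho^{T/(4\tau_j)} .
$$
By (4.12), each $C^l$ norm of $v_j$ is bounded by a power of $1/\tau_j$. The seminorms $\mathcal E_j$ are therefore not equicontinuous. The Banach–Steinhaus theorem provides $u\in X$ with $\sup_j\mathcal E_j(u)=\infty$. Since $u$ is bounded in $H^1$, the claim follows. ∎

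## 6. Conclusion

We have shown that the second-order consistent splitting scheme is not unconditionally stable. It has exponentially growing solutions on some smooth domains, and it diverges for a smooth solution on a Lipschitz domain. The same holds for every scheme (2.2)–(2.3) with pressure extrapolation of order at least two. Within this class, only first-order extrapolation can be stable on all domains with coefficients that do not depend on the domain.

The domains we construct are thin and finely perforated, and the factor $\varrho$ given by the proof is close to one. The results are therefore consistent with the good behavior observed in simple geometries. They leave open whether (1.2) satisfies (S1) on all convex domains, and whether it satisfies (S2) on all polyhedra.

## Appendix A. Proofs of auxiliary results

### A.1. Proof of Lemma 4.2

Expand the constant $1$ in orthonormal Dirichlet eigenfunctions of $S_+$, with eigenvalues $\Lambda_i>0$ and coefficients $b_i$. Then
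$$
K(\xi)=\sum_i\frac{b_i^2}{\xi+\Lambda_i},\qquad \sum_ib_i^2=1 .
$$
This holds whether $S_+$ is the unit square or the unit interval. Hence $\operatorname{Re}K>0$ in the right half-plane. There we have $|\Lambda_i/(\xi+\Lambda_i)|\le\min\{1,\Lambda_i/|\xi|\}$, so $\xi K(\xi)\to1$ uniformly as $|\xi|\to\infty$.

The equation $d_\nu(\xi)=0$ is equivalent to
$$
H(\xi)=-\kappa_\nu^2,\qquad H(\xi):=c_0\xi^rY(\xi)/K(\xi).
$$
The function $H$ is holomorphic in the right half-plane and positive on the positive axis. On a compact set it takes only finitely many of the values $-\kappa_\nu^2$, each at finitely many points. Different $\nu$ give different values, so no zero is shared.

As $|\xi|\to\infty$, we have $H(\xi)=c_1\xi^{\vartheta}(1+o(1))$ with $c_1>0$. Here $\vartheta=r+\frac12$ for type C and $\vartheta=r+1$ for type P. Put $R_\nu=(\kappa_\nu^2/c_1)^{1/\vartheta}$. Then
$$
1+\kappa_\nu^{-2}H(R_\nu y)\to1+y^{\vartheta}\qquad(\nu\to\infty)
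$$
locally uniformly in $\operatorname{Re}y>0$.

Since $r\ge2$, we have $\vartheta>2$. The zero $y_0=e^{i\pi/\vartheta}$ of the limit therefore lies in the open right half-plane. Also, $\operatorname{Im}(y_0^r)=\sin(\pi r/\vartheta)>0$. By Hurwitz's theorem, for large $\nu$ the function $d_\nu$ has a zero $R_\nu y_\nu$ with $y_\nu\to y_0$. Any sufficiently large $\nu$ can serve as $\nu_*$. ∎

### A.2. Proof of Lemma 4.3

(a) Let $g$ be Lipschitz with constant at most $1/100$. Suppose that $x$ and $y$ lie at heights $h_x>0$ and $h_y\ge1/5$ above its graph, with $|x-y|\le4$. For $0\le t\le1$, the point $(1-t)x+ty$ has height at least
$$
(1-t)h_x+t(h_y-0.08)>0 .
$$
So the whole segment lies above the graph.

Each cell is the intersection of a $1\times1\times2$ box with the sets
$$
\delta\max_l(s-|x_2-y_l|)_+<\pm x_1<1-s,\qquad s<x_2<1-s .
$$
The bounding graphs have slope at most $2\delta$ and lie within $\delta$ of the faces of the box. For large $L$, the cell is therefore star-shaped with respect to the ball of radius $1/4$ at the center of the box.

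Now let $D$ be a large dilate of a smooth domain, and let $y\in D$. Either $B(y,2)\subset D$, or $D$ coincides in $B(y,3)$ with the epigraph, in some unit direction $e$, of a function of slope at most $1/100$. In the second case $D\cap B(y,2)$ is star-shaped with respect to $B(y+e,1/4)$. The first condition of admissibility is clear for large dilates.

(b) The removed set lies within distance $\delta$ of $\Sigma$ or of the lateral faces of the box. Each blade has area at most $CL\delta$, so the total area is at most $CJL\delta=CL/J$. The surface $\Gamma$ is contained in graphs over $(x_2,x_3)$ of slope at most $2\delta$. The trace bound follows from the one-dimensional trace inequality on the segments parallel to $e_1$ in each channel, which have length at least $1/2$.

(c) Let $w\in H^1$ be defined on a square of side $1/J$. Suppose that it vanishes on a centered segment of the midline with half-length $s\in[J^{-4},J^{-2}]$. By the scaled Poincaré and trace inequalities, the mean of $w$ on the centered circle of radius $s$ is at most $C\|\nabla w\|$ in modulus. Radial integration shows that the means on the circles of radii $s$ and $1/(2J)$ differ by at most $C(\log J)^{1/2}\|\nabla w\|$. The scaled Poincaré and trace inequalities on the square then give
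$$
\|w\|_{L^2(\text{midline})}^2\le CJ^{-1}\log J\,\|\nabla w\|_{L^2(\text{square})}^2. \tag{A.1}
$$

For $-L<x_3\le-1/J$ we have $J^{-4}\le s(x_3)\le J^{-2}$. Apply (A.1) in almost every such horizontal plane, on the squares centered at $(0,y_l)$. Then sum over $l$ and integrate in $x_3$.

The remaining strip of $\Sigma$ has area $1/J$. There we use Hölder's inequality and the trace embedding of $H^1(\mathbb R^3)$ into $L^4$ of a plane. Altogether,
$$
\|u\|_{L^2(\Sigma)}^2\le C\big(J^{-1}\log J+J^{-1/2}\big)\|u\|_{H^1}^2\le Ca^4\|u\|_{H^1}^2 .
$$

In the planar case the channels are again bounded by graphs of slope at most $\delta$, and the $JL$ rhombi have total perimeter at most $CJL\delta=CL/J$. Parts (a) and (b) follow as above. Part (c) follows by summing (A.1), with $s=\delta$, over the squares centered at the rhombi. ∎
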